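# Limit theorems for discontinuous optimal transport maps with general targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limit distribution of the $L^s$-error, $s>1$, of the empirical optimal transport (OT) map from a known log-concave reference measure on a convex body onto an unknown target. In the plane, the target may be any compactly supported probability measure, and nothing is assumed about the map. In higher dimensions, the result covers targets on smooth curves and on sets of box dimension less than one. The limit is a weighted $L^1$-norm of a Gaussian field on the jump set of the population map. It is nondegenerate exactly when that set has positive surface measure, and the nonparametric bootstrap estimates it consistently. The proofs rest on a directional derivative of the error functional, which we establish at every compactly supported target in every dimension.

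## 1. Introduction

### 1.1. Overview

Let $T$ be the Brenier map from a known reference measure $R$ with density $\rho$ onto an unknown $P$. Let $\hat T_n$ be the Brenier map onto the empirical measure of $n$ observations from $P$. Limit theory for $\hat T_n$ exists in two opposite situations. In the first, treated by Sadhu, Goldfeld and Kato [23], $P$ has finite support. In the second, $T$ is a smooth diffeomorphism. A distribution made of two separated clusters already falls under neither: the model is infinite-dimensional, and $T$ jumps across an unknown interface.

We remove both restrictions in the plane. For **every** compactly supported $P$ on $\mathbb R^2$ and every $s>1$, we prove that

$$
\sqrt n\,\|\hat T_n-T\|_{L^s(R)}^s\ \xrightarrow{d}\ \int_J |T^+-T^-|^{s-1}\,|\mathbb G|\,\rho\,d\mathcal H^{d-1}. \tag{1}
$$

Here $J$ is the jump set of $T$, the $T^\pm$ are its one-sided limits, and $\mathbb G$ is a centered Gaussian field on $J$. The means converge, the bootstrap is consistent, and the limit is nonzero if and only if $\mathcal H^{d-1}(J)>0$. The same conclusions hold in every dimension for a class of low-dimensional targets. Dimension two is the largest in which (1) can hold for all targets and all $s>1$.

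In this generality there is neither a finite dual vector nor elliptic regularity. The plane is also critical: the duality gap that controls the error can have order $(\log n)/n$, whereas (1) requires precision $o(1/n)$ near $J$. The proof has three parts.

1. The Prékopa–Leindler inequality substitutes for regularity. It gives differentiability of the potential in the target, and a blow-up then localizes the error on $J$.
2. A second-difference estimate shows that fine-scale sampling noise hardly moves the potential.
3. The region where this noise can move a jump is therefore small. Affine changes of variables adapted to the Hessian of the potential show that this region carries a negligible part of the duality gap.

### 1.2. Literature review

The closest work is [23], which builds on [12] and proves (1) and bootstrap consistency for finitely supported $P$. It allows $s=1$ and more general references than ours. For smooth maps, there are limit theorems for smoothed estimators on the torus [19], empirical potentials [14], and scalar functionals [17]. Linear response in the smooth setting is studied in [6].

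For discontinuous maps, [22] gives the minimax rate in the semidiscrete case, and [9] gives rates for general targets; see also the survey [4]. Stability inequalities without regularity appear in [13, 18, 20, 21]. Regularity of the interface is known under geometric conditions on the target [10, 15]. We know of no published limit law for the error of a discontinuous OT map with a nondiscrete target.

Several of our tools have earlier sources. The estimates in (5) and Lemma 1 are variants of those in [8, 9, 13, 20]. The comparison in Lemma 2 is modeled on Kołodziej's stability argument [16]. The use of a Coulomb field comes from random matching [3, 7], and the affine rescaling is in the spirit of [25]. The truncation in Section 5.3 is of De Giorgi type. Section 5.4 uses the derivation of the Brascamp–Lieb inequality in [5]. Deducing bootstrap consistency from a two-argument derivative is an idea of [23].

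### 1.3. Organization

Section 2 contains background, Section 3 the main results, and Section 4 their applications. The proofs are in Section 5, and Section 6 lists what remains open.

### 1.4. Notation

We write $|\cdot|$ for the Euclidean norm, $B(y,r)$ for a closed ball, $\mathcal H^{d-1}$ for Hausdorff measure, and $\#$ for pushforward. The Hellinger distance is given by $H(Q,Q')^2=\int(\sqrt{dQ}-\sqrt{dQ'})^2$. The centered functions in $L^2(P)$ form $L_0^2(P)$. Positive constants $c,C$ change from line to line and, unless stated otherwise, depend only on $R$ and $s$.

## 2. Preliminaries

### 2.1. Potentials and duality gaps

Let $R$ have a positive density on a convex body $\mathcal Y\subset\mathbb R^d$. Let $\mathcal P$ be the set of probability measures on $\mathcal X=B(0,1)$. By scaling, this covers all compactly supported targets. For continuous $\psi$ on $\mathcal X$ and $y\in\mathbb R^d$, set

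$$
\psi^*(y)=\max_{x\in\mathcal X}\{\langle x,y\rangle-\psi(x)\},\qquad F_\psi(y,x)=\psi^*(y)+\psi(x)-\langle x,y\rangle\ge0 .
$$

Put $T_\psi=\nabla\psi^*$ and $Q_\psi=T_\psi\#R$. Then $F_\psi(y,T_\psi y)=0$ a.e.

For $Q\in\mathcal P$, Brenier's theorem gives a unique convex $1$-Lipschitz function $\phi_Q$ on $\mathcal Y$ with $\int\phi_Q\,dR=0$ such that $T_Q=\nabla\phi_Q$ pushes $R$ to $Q$. Let $\psi_Q(x)=\max_{y\in\mathcal Y}\{\langle x,y\rangle-\phi_Q(y)\}$, and extend $\phi_Q$ to $\mathbb R^d$ as $\psi_Q^*$. The $\psi_Q$ are uniformly bounded and uniformly Lipschitz on $\mathcal X$. By uniqueness and Arzelà–Ascoli, weak convergence of targets implies uniform convergence of potentials.

Given $\psi_0,\psi_1$, we write $F_j,T_j,Q_j$ for the associated objects, and put $u=\psi_1^*-\psi_0^*$ and $h=\psi_1-\psi_0$. Then

$$
u(y)+h(x)=F_1(y,x)-F_0(y,x). \tag{2}
$$

The duality gap is $\Gamma(\psi_0,\psi_1)=\int F_0(y,T_1y)\,dR$. By (2), its symmetrization satisfies

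$$
I(\psi_0,\psi_1):=\Gamma(\psi_0,\psi_1)+\Gamma(\psi_1,\psi_0)=\int h\,d(Q_0-Q_1)\le\|h\|_\infty\|Q_0-Q_1\|_{\rm TV}. \tag{3}
$$

### 2.2. Jump sets

Fix $P\in\mathcal P$, and write $\phi=\phi_P$ and $T=T_P$. Let $\bar J$ be the set of $z\in\mathcal Y$ where $\partial\phi(z)$ is a nondegenerate segment $[T^-,T^+]$, and let $J=\bar J\cap\operatorname{int}\mathcal Y$. Set $\ell=|T^+-T^-|$ and $\nu=(T^+-T^-)/\ell$. We use the following standard facts [1; 2, Chapters 2–3].

- The map $T$ has locally bounded variation. The set $\bar J$ is countably rectifiable with normal $\nu$, and the traces of $T$ on it are $T^\pm$.
- The measure $\Delta\phi$ equals $\ell\,\mathcal H^{d-1}$ on $\bar J$ and vanishes on $\{\dim\partial\phi\ge2\}$.
- At $\mathcal H^{d-1}$-a.e. point of $\bar J\cap\partial\mathcal Y$, the boundary has a unique normal, parallel to $\nu$. We orient $\nu$ outward there.
- Each $w\in BV(\operatorname{int}\mathcal Y)$ has a jump $[w]=w^+-w^-$ on $J$, and $\int_J|[w]|\,d\mathcal H^{d-1}\le\|w\|_{BV}$.

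Let $\mathbb B_s$ be the separable Banach space $L^1(J,\ell^{s-1}\rho\,d\mathcal H^{d-1})$.

## 3. Stability and limit theorems

### 3.1. Assumptions

The first assumption is in force throughout. It covers uniform and truncated Gaussian laws on convex bodies.

**Assumption 1 (Reference measure).** The density $\rho$ is positive, continuous and log-concave on the convex body $\mathcal Y$, and vanishes elsewhere.

The second is needed only for the limit theorems.

**Assumption 2 (Dimension).** One of the following holds.

(a) $d=2$.

(b) For some $\beta<1$, as $t\downarrow0$, the function $\phi$ is uniformly within $t$ on $\mathcal Y$ of a maximum of $O(t^{-\beta})$ affine functions.

**Remark 1.** Condition (b) can be read off the support, since $\phi(y)=\max_{x\in\operatorname{supp}P}\{\langle x,y\rangle-\psi_P(x)\}$ on $\mathcal Y$. Taking a net shows that (b) holds if the support has upper box dimension less than one.

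It also holds if the support lies on finitely many compact $C^{1,\alpha}$ curves. Approximate them within $O(t)$ by $O(1/l)$ chords of length $O(l)$, where $l=t^{1/(1+\alpha)}$. On each chord, the convex Lipschitz function $\psi_P$ is within $t$ of a linear interpolant with $O(\sqrt{l/t})$ knots. Maximizing over the knots gives $\beta=(2+\alpha)/(2+2\alpha)$.

### 3.2. Stability results

A path $(P_t)_{t>0}$ in $\mathcal P$ has *score* $g\in L_0^2(P)$ if $\int(\sqrt{dP_t}-\sqrt{dP}-\frac t2g\sqrt{dP})^2=o(t^2)$.

**Theorem 1 (Stability).** *Let $d\ge1$ and $P\in\mathcal P$ be arbitrary. There is a bounded linear operator $G:L_0^2(P)\to BV(\operatorname{int}\mathcal Y)$ with the following properties.*

*(i) If $P_t$ has score $g$, then $(\phi_{P_t}-\phi)/t\to Gg$ in $L^1(R)$ as $t\downarrow0$.*

*(ii) If $P_t$ and $P_t'$ have scores $g$ and $g'$, then for every $s>1$,*

$$
\lim_{t\downarrow0}\ t^{-1}\|T_{P_t}-T_{P'_t}\|_{L^s(R)}^s=\big\|[G(g-g')]\big\|_{\mathbb B_s}.
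$$

For finitely supported $P$, the set $J$ consists of the facets between Laguerre cells, and $G$ is given by the inverse of their graph Laplacian. Part (ii) then reduces to the derivative formula of [23].

**Proposition 1 (Nondegeneracy).** *The operator $g\mapsto[Gg]$ is nonzero if and only if $\mathcal H^{d-1}(J)>0$. This is the case whenever the support of $P$ is disconnected.*

### 3.3. Limit theorems

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. Let $\hat T_n$ and $\hat T_n^B$ be the OT maps onto the empirical measure and the bootstrap empirical measure. Let $(f_k)$ be an orthonormal basis of $L_0^2(P)$, and let $(\zeta_k)$ be i.i.d. standard normal.

**Theorem 2 (Limit distribution).** *Let Assumption 2 hold and let $s>1$. The series $\mathbb G=\sum_k\zeta_k[Gf_k]$ converges a.s. and in mean in $\mathbb B_s$, and*

$$
\sqrt n\,\|\hat T_n-T\|_{L^s(R)}^s\xrightarrow{d}\|\mathbb G\|_{\mathbb B_s},
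$$

*with convergence of expectations. If $d=2$, then also*

$$
\sup_{n\ge1}\ \sup_{P\in\mathcal P}\ \sqrt n\,\mathbb E\|\hat T_n-T_P\|_{L^s(R)}^s<\infty. \tag{4}
$$

**Theorem 3 (Bootstrap consistency).** *Under the same assumptions, the law of $\sqrt n\|\hat T_n^B-\hat T_n\|_{L^s(R)}^s$ given the data converges weakly in probability to that of $\|\mathbb G\|_{\mathbb B_s}$.*

**Remark 2 (Range of validity).** If $P=R$, then $J$ is empty. Since $\hat T_n$ takes at most $n$ values, its error is at least $cn^{-s/d}$. So (1) fails at this target whenever $s\le d/2$. In particular, $s>1$ is necessary in the plane, and the planar statement is false for every $d\ge3$.

## 4. Applications

**Corollary 1 (Confidence sets).** *Let Assumption 2 hold, with $s>1$ and $\mathcal H^{d-1}(J)>0$. Let $\hat\tau$ be the conditional $(1-\alpha)$-quantile of $\sqrt n\|\hat T_n^B-\hat T_n\|^s_{L^s(R)}$. Then $\{S:\sqrt n\|S-\hat T_n\|_{L^s(R)}^s\le\hat\tau\}$ covers $T$ with probability tending to $1-\alpha$.*

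Thus the bootstrap confidence ball is asymptotically exact for every planar distribution with compact, disconnected support. It needs no tuning and no estimate of the interface.

**Corollary 2 (Risk).** *Under Assumption 2, for $s>1$,*

$$
\sqrt n\,\mathbb E\|\hat T_n-T\|^s_{L^s(R)}\to\sqrt{2/\pi}\int_J\ell^{s-1}\Big(\sum_k[Gf_k]^2\Big)^{1/2}\rho\,d\mathcal H^{d-1}.
$$

*For $d=2$, the minimax risk over $\mathcal P$ has exact order $n^{-1/2}$. The risk of $\hat T_n$ at a given $P$ is $o(n^{-1/2})$ if and only if $\mathcal H^1(J)=0$.*

## 5. Proofs

### 5.1. Deterministic estimates

For a convex function $\phi_0$ on $\mathbb R^d$, let $\omega_r(y)=\operatorname{diam}\partial\phi_0(B(y,r))$. Two applications of the $L^1$-Poincaré inequality show that $\phi_0$ is within $Cr^2\Delta\phi_0(B(y,3r))$ of an affine function in $L^1(B(y,3r))$. The interior Lipschitz estimate for convex functions and Fubini's theorem then give

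$$
\omega_r(y)\le Cr^{1-d}\Delta\phi_0(B(y,3r)),\qquad\int_U\omega_r\le Cr\,\Delta\phi_0(U+B(0,3r)). \tag{5}
$$

If $\phi_0$ is $1$-Lipschitz, it follows that $\int_{\mathcal Y}\omega_r\le Cr$ for all $r>0$.

**Lemma 1.** *Let $\psi_0,\psi_1$ be continuous and bounded by $C$ on $\mathcal X$, and let $\bar u=\int u\,dR$. Then:*

*(a) $\|\nabla u\|_{L^1(\mathcal Y)}^2+\|u-\bar u\|_{L^2(\mathcal Y)}^2+\|u-\bar u\|^2_{L^2(\partial\mathcal Y)}\le C\,\Gamma(\psi_0,\psi_1)$.*

*(b) $\|h+\bar u\|_{L^2(Q_0+Q_1)}^2\le C\,I(\psi_0,\psi_1)$.*

*(c) $I(\psi_0,\psi_1)\le C\,H(Q_0,Q_1)^2$.*

*Proof.* Write $\phi_0=\psi_0^*$ and $F(y)=F_0(y,T_1y)$. The inequality $F_0(y+z,T_1y)\ge0$ reads

$$
\langle\nabla u(y),z\rangle\le F(y)+\phi_0(y+z)-\phi_0(y)-\langle T_0y,z\rangle. \tag{6}
$$

Maximizing over $|z|=r$ gives

$$
|\nabla u|\le F/r+\omega_r. \tag{7}
$$

Integrate and optimize in $r$ to get the gradient bound.

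For a unit vector $e$, (6) also gives $|\partial_eu(y)|\le F(y)/r+\partial_e\phi_0(y+re)-\partial_e\phi_0(y-re)$. The last difference has integral at most $4r$ along any line in direction $e$. Optimizing in $r$, we get

$$
|u(y)-u(y')|^2\le16\int_{[y,y']}F\,d\mathcal H^1
$$

whenever both potentials are differentiable a.e. on the segment. Averaging over $y,y'\in\mathcal Y$ gives the interior bound. For the boundary bound, place the origin inside $\mathcal Y$ and average over $y\in\partial\mathcal Y$ and $y'\in[y/2,y]$.

For (b), take $x=T_0y$ and $x=T_1y$ in (2), and use (a) and $F_j^2\le CF_j$. Finally, (3) and (b) give $I\le CH\sqrt I$, which is (c). ∎

**Lemma 2.** *(a) Let $Q_j=q_j\mu\in\mathcal P$ be finitely many measures, and let $\psi=\sum\theta_j\psi_{Q_j}$ be a convex combination. Then $Q_\psi\ge(\prod q_j^{\theta_j})\mu$.*

*(b) If $Q,Q'\in\mathcal P$ and $e^{-\eta}Q\le Q'\le e^\eta Q$, then $\|\psi_{Q'}-\psi_Q\|_\infty\le C\eta$.*

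*Proof.* It suffices to treat finite supports. Indeed, collapse each cell of a fine partition of $\mathcal X$ to a point and pass to the limit. This preserves the hypothesis of (b). For (a), Hölder's inequality gives $\prod Q_j(A)^{\theta_j}\ge\int_A\prod q_j^{\theta_j}d\mu$ on each cell $A$.

Let $C_\psi(x)=\{y\in\mathcal Y:F_\psi(y,x)=0\}$, a set of $R$-measure $Q_\psi(\{x\})$. In (a), $C_\psi(x)$ contains the Minkowski combination $\sum\theta_jC_{\psi_{Q_j}}(x)$. Log-concavity of $R$ proves the claim.

For (b), we may assume $0<\eta\le1/10$. Let $m$ be a $Q$-median of $h=\psi_{Q'}-\psi_Q$, and suppose that $A=\{h<m\}$ has positive mass. Put $\psi=(1-3\eta)\psi_Q+3\eta\psi_{Q(\cdot|A)}$. Since $Q(A)\le3/5$, part (a) gives, at each atom $x\in A$,

$$
Q_\psi(\{x\})\ge(5/3)^{3\eta}Q(\{x\})>Q'(\{x\}).
$$

Let $x_*$ minimize $\psi_{Q'}-\psi$ over the atoms. Then $C_\psi(x_*)\subset C_{\psi_{Q'}}(x_*)$, so $x_*\notin A$. Hence $h\ge m-C\eta$ at every atom.

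Since $Q'(h>m)\le3/5$, exchanging $Q$ and $Q'$ gives $h\le m+C\eta$ at every atom. On $\mathcal Y$, both Brenier potentials are maxima over the atoms. Their difference therefore has oscillation at most $C\eta$. It has mean zero, and (b) follows by conjugation. ∎

For a finite nonzero measure $Q$, let $\psi_Q$ be the potential of its normalization. By duality,

$$
\mathcal S(Q):=\int\psi_Q\,dQ=\min\Big\{\int\psi\,dQ:\int\psi^*dR=0\Big\}.
$$

**Lemma 3.** *Let $Q\in\mathcal P$ and $|g|\le1$. Set $Q^t=(1+tg)Q$, $\psi^t=\psi_{Q^t}$ and $h_t=(\psi^t-\psi^0)/t$. Let $0<t\le\tau\le1/2$.*

*(a) If $\int g\,dQ=0$, then $I(\psi^0+th_\tau,\psi^t)\le Ct^2\tau$.*

*(b) $\big|\mathcal S(Q^t)-\mathcal S(Q^{-t})-2t\int g\psi^0dQ\big|\le Ct^{5/2}$.*

*Proof.* By Lemma 2(a), the measure associated with $\psi^0+th_\tau$ dominates $(1+\tau g)^{t/\tau}Q\ge(1+tg-t\tau)Q$. It is thus within $2t\tau$ of $Q^t$ in total variation. By Lemma 2(b), the two potentials differ by at most $Ct$. Now (3) gives (a).

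The concave function $r\mapsto\mathcal S(Q^r)$ has supergradient $\int g\psi^rdQ$. So the expression in (b) equals $2\int_0^t\int g(\bar\psi^r-\psi^0)\,dQ\,dr$, where $\bar\psi^r=(\psi^r+\psi^{-r})/2$. Lemma 2 gives $Q_{\bar\psi^r}\ge(1-r^2)Q$ and $\|\bar\psi^r-\psi^0\|_\infty\le Cr$. By (3) and Lemma 1(b), $\operatorname{Var}_Q(\bar\psi^r-\psi^0)\le Cr^3$. The mean is $O(r^2)$, because $\int(\psi^{\pm r}-\psi^0)\,dQ=\Gamma(\psi^{\pm r},\psi^0)=O(r^2)$. This proves (b). ∎

### 5.2. Proofs of Theorem 1 and Proposition 1

Here $\psi=\psi_P$. For $z\in\bar J$, let $m_h(z,r)$ maximize $r\langle x,\nu\rangle-h(x)$ over $x\in\partial\phi(z)$. It is unique for all but countably many $r$. Let $O_z=\mathbb R$ for $z\in J$, and $O_z=(-\infty,0)$ for $z\in\partial\mathcal Y$.

**Lemma 4.** *For Lipschitz $h,h'$ and $s>1$,*

$$
\lim_{t\downarrow0}t^{-1}\|T_{\psi+th}-T_{\psi+th'}\|^s_{L^s(R)}=\int_{\bar J}\int_{O_z}|m_h-m_{h'}|^s\,dr\,\rho\,d\mathcal H^{d-1}.
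$$

*Proof.* Let $M$ bound the Lipschitz constants. A maximizer $x$ of $\langle\cdot,y\rangle-\psi-th$ also maximizes the concave function $\langle\cdot,y\rangle-\psi-Mt|\cdot-x|$. Hence $x\in\partial\phi(B(y,Mt))$, and $e_t:=|T_{\psi+th}-T_{\psi+th'}|\le\omega_{Mt}$.

Take a continuous, compactly supported radial $\eta\ge0$ that is positive on $B(0,3M)$. Put $a_t(y)=t^{1-d}\int\eta((y-z)/t)\,\Delta\phi(dz)$. By (5), $e_t\le C_Ma_t$. Fubini's theorem gives

$$
t^{-1}\int e_t^s\,dR=\iint\eta(\xi)\,\frac{e_t^s\rho}{a_t}(z+t\xi)\,d\xi\,\Delta\phi(dz).
$$

The fraction is at most $C_Me_t^{s-1}$, and $z$ ranges over a bounded set, so dominated convergence applies. The fraction tends to zero if $\phi$ is differentiable at $z$ or if $z\notin\mathcal Y$.

At $z\in\bar J$,

$$
t^{-1}\big((\psi+th)^*(z+t\xi)-\phi(z)\big)\to\max_{x\in\partial\phi(z)}\{\langle x,\xi\rangle-h(x)\}.
$$

These functions are convex in $\xi$, so their gradients converge a.e. and their Laplacians converge weakly. With $r=\langle\xi,\nu\rangle$, this gives

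$$
e_t(z+t\xi)\to|m_h-m_{h'}|(z,r),\qquad a_t(z+t\xi)\to\ell\int_{r\nu+\nu^\perp}\eta\,d\mathcal H^{d-1}.
$$

Also $\rho(z+t\xi)\to\rho(z)1_{O_z}(r)$ a.e., and $m_h=m_{h'}$ for $|r|>M$. The inner integral therefore tends to $\rho(z)\ell^{-1}\int_{O_z}|m_h-m_{h'}|^sdr$. Since $\Delta\phi=\ell\mathcal H^{d-1}$ on $\bar J$, the lemma follows. ∎

*Proof of Theorem 1.* Paths with scores $g,g'$ satisfy $H(P_t,P_t')\le t\|g-g'\|_{L^2(P)}+o(t)$. By Lemma 1 and density, it suffices to treat $P_t=(1+tg)P$ with $g$ bounded, and to prove $\|Gg\|_{BV}\le C\|g\|_{L^2(P)}$. After rescaling $t$, assume $|g|,|g'|\le1$.

**Step 1: the operator.** Take $h_\tau$ from Lemma 3, and put $w_\tau=\int h_\tau\,dP-h_\tau\circ T$. The quotients $((\psi+th_\tau)^*-\phi)/t$ converge boundedly a.e. to $-h_\tau\circ T$. Lemmas 1(a) and 3(a) give

$$
\|T_{P_t}-T_{\psi+th_\tau}\|_{L^1(R)}\le Ct\sqrt\tau,\qquad\limsup_{t\downarrow0}\Big\|\frac{\phi_{P_t}-\phi}t-w_\tau\Big\|_{L^1(R)}\le C\sqrt\tau. \tag{8}
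$$

Thus $(\phi_{P_t}-\phi)/t$ has an $L^1$-limit $Gg$. Lower semicontinuity of total variation, with (8) and Lemma 1, yields

$$
\|Gg-w_\tau\|_{BV}\le C\sqrt\tau,\qquad\|Gg\|_{BV}\le C\|g\|_{L^2(P)}. \tag{9}
$$

To see linearity, apply Lemma 2 and (3) to the average of $\psi_{(1+tg)P}$ and $\psi_{(1+tg')P}$. Its symmetrized gap from $\psi_{(1+t(g+g')/2)P}$ is $O(t^3)$. Lemma 1(b) and $w_t\to Gg$ give $G((g+g')/2)=(Gg+Gg')/2$. Positive homogeneity is clear, so $G$ is linear.

**Step 2: $h_\tau$ is nearly affine on each jump.** Let $\check h_\tau$ correspond to $-g$, and set $\bar h=(h_\tau+\check h_\tau)/2$. Lemma 2(a) gives $Q_{\psi+t\bar h}\ge(1-Ct\tau)P$. As before, $\|T_{\psi+t\bar h}-T\|_{L^1(R)}\le Ct\sqrt\tau$. Apply Lemma 4 and let $s\downarrow1$ to obtain

$$
\int_{\bar J}\int_{O_z}|m_{\bar h}-m_0|\,dr\,\rho\,d\mathcal H^{d-1}\le C\sqrt\tau. \tag{10}
$$

Write $S=\partial\phi(z)$. The inner integral is the variation over $O_z$ of

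$$
r\mapsto\max_S\{r\langle x,\nu\rangle-\bar h(x)\}-\max_Sr\langle x,\nu\rangle.
$$

At $-\infty$, $0$ and $+\infty$, this function equals $-\bar h(T^-)$, $-\min_S\bar h$ and $-\bar h(T^+)$.

Since $\psi$ is affine on $S$, both $h_\tau$ and $\check h_\tau$ are convex on $S$. We distinguish two cases.

- For $z\in J$, let $l$ be the chord of $h_\tau$ over $S$, and let $\delta(z)=\max_S(l-h_\tau)$. Then $\delta\le2(\max_S\bar h-\min_S\bar h)$.
- For $z\in\partial\mathcal Y$, the slope of $\psi$ along $S$ is $\langle z,\nu\rangle=\max_{\mathcal Y}\langle\cdot,\nu\rangle$. No $\psi_Q$ has a larger slope, so $h_\tau$ and $\check h_\tau$ are nonincreasing on $S$. Let $l=0$ and $\delta(z)=h_\tau(T^-)-h_\tau(T^+)$. Then $\delta\le2(\bar h(T^-)-\min_S\bar h)$.

By (10), $\int_{\bar J}\delta\rho\,d\mathcal H^{d-1}\le C\sqrt\tau$. Moreover $m_{h_\tau}(z,\cdot)$ is the generalized inverse of the derivative of $h_\tau$ along $S$. Computing the area between two monotone graphs gives $\int_{O_z}|m_{h_\tau}-m_l|\,dr\le2\delta(z)$.

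**Step 3: conclusion.** Define $h_\tau',l',w_\tau'$ from $g'$ in the same way. By Step 2, replacing $h_\tau,h_\tau'$ with $l,l'$ in the limit of Lemma 4 costs $O(\sqrt\tau)$. After this replacement, boundary points contribute zero, and each $z\in J$ contributes

$$
\int_{\mathbb R}|m_l-m_{l'}|^sdr=\ell^{s-1}|[w_\tau-w_\tau']|.
$$

Use (8) and (9), and let $\tau\downarrow0$. ∎

*Proof of Proposition 1.* Suppose $\mathcal H^{d-1}(J)>0$. Among any $d+1$ affinely independent interior points, some $y_0$ has $\langle z-y_0,\nu(z)\rangle\ne0$ on a subset of $J$ of positive measure. Translate so that $y_0=0$. Then $w(y)=\phi(y)-\langle y,Ty\rangle$ has $[w]\ne0$. It suffices to approximate $Dw$ in total variation by measures $D(Gg)$.

Take $\chi\in C_c^\infty(\operatorname{int}\mathcal Y)$ with $0\le\chi\le1$ and $\chi=1$ on $(1-\epsilon)\mathcal Y$. Set $\Phi_t(y)=(1-t\chi(y))y$ and $P_t=(T\circ\Phi_t)\#R$. Since $\rho$ is locally Lipschitz, $P_t$ has a bounded score $g$.

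The function $\tilde\psi=\psi/(1-t)$ has conjugate $\phi((1-t)y)/(1-t)$, whose derivative at $t=0$ is $w$. Optimality of $T_{P_t}$ and monotonicity of $T$ along rays give, for small $t$,

$$
\begin{aligned}
\Gamma(\tilde\psi,\psi_{P_t})&\le\int F_{\tilde\psi}(y,T(\Phi_ty))\,dR\le Ct\int_{\mathcal Y\setminus(1-\epsilon)\mathcal Y}\langle Ty-T((1-t)y),y\rangle\,dy\\
&\le Ct^2\,\Delta\phi\big(\operatorname{int}\mathcal Y\setminus(1-2\epsilon)\mathcal Y\big).
\end{aligned}
$$

By Lemma 1(a) and lower semicontinuity, the total variation of $D(Gg-w)$ tends to zero with $\epsilon$. The converse implication is trivial.

If the support is disconnected, take a smooth $f$ equal to $0$ and $1$ near its two parts. Then $f\circ T$ is a nonconstant indicator of bounded variation. Its essential boundary in $\operatorname{int}\mathcal Y$ has positive $\mathcal H^{d-1}$-measure and contains no differentiability point of $\phi$. It therefore lies in $J$ up to a null set. ∎

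### 5.3. Fine-scale noise in the plane

Let $d=2$, $n\ge4$ and $\Lambda\ge1$, and put $\varepsilon=n^{-1/2}$. A *scheme* consists of weights $0\le a_i\le(\log n)/n$ with sum one and independent random measures $\mu_1,\dots,\mu_n$ on $\mathcal X$ with masses in $[1/2,2]$. We require that $Q_0=\sum a_i\mathbb E\mu_i$ belong to $\mathcal P$, that

$$
\sum a_i^2\,\mathbb E\mu_i\le8Q_0/n, \tag{11}
$$

and that one of the following hold:

(A) $e^\Lambda\le\sqrt n$ and $\mu_i\le2e^\Lambda Q_0$ for all $i$;

(B) $e^\Lambda=n$.

The scheme is *localized* if the $\mu_i$ are probability measures carried by deterministic sets whose diameters $r_i$ satisfy $\sum a_i^2r_i^2\le Ce^{-\Lambda/5}/n$. Put $Q_1=\sum a_i\mu_i$.

**Proposition 2.** *For every localized scheme and $s>1$,*

$$
\mathbb E\|T_{Q_1}-T_{Q_0}\|_{L^s(R)}^s\le Ce^{-c\Lambda}\varepsilon.
$$

*Proof.* Use the notation of Section 2.1 with $\psi_j=\psi_{Q_j}$ and $\phi_j=\phi_{Q_j}$. Put $F(y)=F_0(y,T_1y)$ and $\Gamma=\int F\,dR$. Note that $\int u\,dR=0$. Steps 1 and 2 apply to all schemes.

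**Step 1: lifting the noise to $\mathcal Y$.** Fix $1\le L\le e^\Lambda$, and let $Y\sim R$.

In case (A), let $\mathsf K(x,\cdot)$ be the conditional law of $Y$ given $T_0Y=x$, and set $N=2e^\Lambda$.

In case (B), partition $\mathcal Y$ into cells of $R$-mass at least $1/(nL)$ and diameter at most $C(nL)^{-1/2}$, for instance the Voronoi cells of a maximal separated set. Define $\mathsf K$ by drawing from the same conditional law and then resampling from $R$ within the cell. Set $N=2nL$.

In both cases $Q_0\mathsf K=R$, $\mu_i\mathsf K\le NR$, and $\log N\le C\Lambda$. Put

$$
\pi=Q_1\otimes\mathsf K,\qquad\sigma=Q_1\mathsf K-R,\qquad\mathsf e=\int F_0\,d\pi.
$$

For $|y-y'|\le r$ we have $F_0(y',T_0y)\le r\omega_r(y)$. Thus (5) gives $\mathbb E\mathsf e\le C\varepsilon^2/L$.

For $A\in SL_2(\mathbb R)$, let $\kappa_A(z)=A^{-1}z/(2\pi|A^{-1}z|^2)$ and $Z_A=\sup_{\mathcal Y}|\kappa_A*\sigma|$. We have $\operatorname{div}(A\kappa_A*\sigma)=\sigma$. With $\mathbf n$ the outer normal, every Lipschitz $w$ therefore satisfies

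$$
\Big|\int w\,d\sigma\Big|\le Z_A\Big(\int_{\mathcal Y}|A^\top\nabla w|+\int_{\partial\mathcal Y}|w||A^\top\mathbf n|\Big). \tag{12}
$$

For any deterministic family of at most $e^\Lambda$ such matrices, each of norm at most $e^\Lambda$, we claim that

$$
\mathbb E\max_AZ_A^2\le C\Lambda^4L\varepsilon^2. \tag{13}
$$

The set $\{|\kappa_A|>v\}$ has area $Cv^{-2}$, independently of $A$. Splitting $\kappa_A$ at height $\sqrt N$ gives

$$
|\kappa_A*(\mu_i\mathsf K)|\le C\sqrt N,\qquad|\kappa_A*(\mu_i\mathsf K)|^2\le C\min\{|\kappa_A|^2,\sqrt N|\kappa_A|\}*(\mu_i\mathsf K).
$$

So at each point, $\kappa_A*\sigma$ is a sum of independent centered vectors bounded by $C\Lambda\sqrt L\,\varepsilon$. By (11), their total variance is at most $C\Lambda\varepsilon^2$. Bernstein's inequality and a union bound prove (13) on a net of mesh $e^{-C\Lambda}$. The bound extends to $\mathcal Y$ by Hölder's inequality, since

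$$
\|\kappa_A(\cdot+z)-\kappa_A\|_{L^{4/3}}\le C|A^{-1}z|^{1/2},\qquad\mathbb E\|\sigma\|_{L^4}^4\le CN^4\varepsilon^4.
$$

**Step 2: the global gap.** By (2), $\int h\,dQ_1=-Q_1(\mathcal X)\Gamma$. Integrating (2) against $\pi$ thus gives

$$
Q_1(\mathcal X)\,\Gamma+\int F_1\,d\pi=\int u\,d\sigma+\mathsf e.
$$

By (12) and Lemma 1(a), the right side is at most $CZ_{\rm Id}\sqrt\Gamma+\mathsf e$. With $L=1$, this yields

$$
\mathbb E\Big[\Gamma+\int(F_0+F_1)\,d\pi\Big]\le C\Lambda^4\varepsilon^2. \tag{14}
$$

In particular, $\mathbb E\|\nabla u\|_{L^1(R)}\le C\Lambda^2\varepsilon$. We may therefore assume that $\Lambda$ is large. By Hölder's inequality and $|\nabla u|\le2$, it also suffices to treat $s=2$.

**Step 3: the potential moves little.** We show that

$$
\mathbb E\|u\|_{L^1(R)}\le Ce^{-\Lambda/150}\varepsilon. \tag{15}
$$

Keep $L=1$. Let $f$ be Lipschitz with $|f|\le1$ and $\int f\,dR=0$, and set $g=\mathsf Kf$. Multiply (2) by $f(y)$ and integrate against $\pi$. By (14) and (12) applied to $fu$,

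$$
\mathbb E\Big|\int fu\,dR+\int gh\,dQ_1\Big|\le C(1+\operatorname{Lip}f)\Lambda^4\varepsilon^2. \tag{16}
$$

For $|t|\le1/2$, the measures $(1+tg)\mu_i$ also form a scheme. Let $\Gamma^t$ be its gap, and put $\psi^t=\psi_{(1+tg)Q_0}$ and $\Sigma=Q_1-Q_0$. Then

$$
\mathcal S((1+tg)Q_1)-\mathcal S((1+tg)Q_0)=\int(1+tg)\psi^td\Sigma+O(\Gamma^t).
$$

Subtract the same identity at $-t$, and apply Lemma 3(b) to both $Q_0$ and $Q_1$. This gives

$$
\int gh\,dQ_1=\int V\,d\Sigma+O\Big(t^{3/2}+\frac{\Gamma^t+\Gamma^{-t}}t\Big),\qquad V=\frac{\psi^t-\psi^{-t}}{2t}+g\,\frac{\psi^t+\psi^{-t}-2\psi^0}2.
$$

Take $t=n^{-2/5}/2$. By (14), the remainder has mean $O(\Lambda^4n^{-3/5})$.

The function $V$ is deterministic. Let $\tau=e^{-\Lambda/15}/2\ge t$. By Lemmas 1(b), 2(b) and 3(a), $V$ is the sum of a $C/\tau$-Lipschitz function and a function of squared $L^2(Q_0)$-norm at most $C\tau$. Localization controls the variance of the first part, and (11) controls that of the second:

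$$
\mathbb E\Big(\int V\,d\Sigma\Big)^2\le C(e^{-\Lambda/5}\tau^{-2}+\tau)\varepsilon^2.
$$

With (16), we get $\mathbb E|\int fu\,dR|\le C(1+\operatorname{Lip}f)e^{-\Lambda/30}\varepsilon$. As $u$ is centered, $f$ need not be.

Take a partition of unity $(\chi_k)$ on $\mathcal Y$ subordinate to $O(r^{-2})$ balls of radius $r$, with bounded overlap and Lipschitz constants $O(1/r)$. The $L^1$-Poincaré inequality on convex sets gives

$$
\|u\|_{L^1(R)}\le Cr\|\nabla u\|_{L^1(R)}+\sum_k\Big|\int\chi_ku\,dR\Big|.
$$

The choice $r=e^{-\Lambda/120}$ proves (15).

**Step 4: adapted coordinates and a good event.** Set

$$
\lambda=e^{\Lambda/10^4},\qquad L=\lambda^4,\qquad b=\lambda^{-26},\qquad k=\varepsilon/\lambda.
$$

Note that $\varepsilon\le\lambda^{-5000}$, and that $u$ and $\Gamma$ do not depend on $L$.

Consider the squares $B$ of a grid of side $b$ whose concentric dilates $3B$ meet $\mathcal Y$. Let $\Phi=\phi_0+\operatorname{dist}(\cdot,\mathcal Y)+|\cdot|^2/2$, and define

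$$
H_B=b^{-2}D^2\Phi(5B),\qquad A_B=(\det H_B)^{1/4}H_B^{-1/2}.
$$

The eigenvalues of $H_B$ lie in $[1,C/b]$, so $\|A_B\|\le Cb^{-1/4}$.

Mollify $\Phi$ at scale $Cb$. The result is convex, has bounded gradient near $\mathcal Y$, and has Hessian at least $cH_B$ on each $B$. The area formula gives $\sum_Bb^2\det H_B\le C$. Hence any family $\mathcal U$ of squares, of total area $|\mathcal U|$, satisfies

$$
\sum_{B\in\mathcal U}\operatorname{tr}\big(A_B^\top D^2\Phi(5B)A_B\big)=2\sum_{B\in\mathcal U}b^2\sqrt{\det H_B}\le C|\mathcal U|^{1/2}. \tag{17}
$$

By Steps 1–3 and Markov's inequality, outside an event of probability $C\Lambda^4\lambda^{-2}$,

$$
\Gamma\le\lambda^2\varepsilon^2,\qquad\mathsf e\le k^2,\qquad\max_BZ_{A_B}\le\lambda^3\varepsilon,\qquad\|u\|_{L^1(R)}\le\lambda^{-40}\varepsilon. \tag{18}
$$

Since $\|\nabla u\|_{L^2(R)}^2\le C\sqrt\Gamma$, the exceptional event contributes at most $C\Lambda^4\varepsilon/\lambda$ to the expectation. It remains to prove $\|\nabla u\|_{L^2(R)}^2\le Ck$ under (18).

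**Step 5: the relevant region carries little noise.** Let $\omega_b^j$ be the oscillation in (5) for $\phi_j$, and let $E=\{y\in\mathcal Y:\omega_b^0+\omega_b^1>\lambda^{-2}\}$. Let $W$ be the union of the components of $\{y\in\mathcal Y:|u|>k\}$ that meet $E$. The function

$$
w=\operatorname{sign}(u)(|u|-k)1_W
$$

is Lipschitz on $\mathcal Y$, with $|w|\le|u|$ and $\nabla w=1_W\nabla u$.

Let $\mathcal U$ consist of the squares for which $3B$ meets $W$. We claim that $|\mathcal U|\le C\lambda^2b$. There are three kinds of squares.

- Those with $5B\not\subset\mathcal Y$ have total area $O(b)$.
- Those for which $5B$ contains a component of $W$ lie within $Cb$ of $E$. By (5), their area is $O(\lambda^2b)$.
- For the others, a component of $W$ meets every contour $\partial(rB)$ with $3<r<5$. On each contour, $k\le\sup|u|\le\int(|\nabla u|+|u|/b)\,d\mathcal H^1$. Hence $\int_{5B}(|\nabla u|+|u|/b)\ge ckb$. By (18) and Lemma 1(a), there are $O(\lambda^2/b)$ such squares.

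This proves the claim, so the sum in (17) is at most $C\lambda^{-12}$.

Apply (7) and (5) in the coordinates given by $A_B$, with $r=\lambda^7\varepsilon$. Since $3r\|A_B\|\le b$,

$$
\sum_{\mathcal U}\int_{3B\cap\mathcal Y}|A_B^\top\nabla u|\le C(\Gamma/r+r\lambda^{-12})\le C\lambda^{-5}\varepsilon.
$$

On $\partial\mathcal Y$ we have $D^2\Phi\ge\mathbf n\otimes\mathbf n\,\mathcal H^1$. Cauchy–Schwarz, Lemma 1(a) and (17) give

$$
\sum_{\mathcal U}\int_{3B\cap\partial\mathcal Y}|u||A_B^\top\mathbf n|\le C\sqrt\Gamma\,\lambda^{-6}\le C\lambda^{-5}\varepsilon.
$$

Take a partition of unity $\chi_B$ supported in $3B$ with $|\nabla\chi_B|\le C/b$, and apply (12) to $\chi_Bw$ with the matrix $A_B$. The terms containing $\nabla\chi_B$ sum to at most $Cb^{-5/4}\|u\|_{L^1}\le C\lambda^{-5}\varepsilon$. Therefore

$$
\int w\,d\sigma\le C\lambda^{-5}\varepsilon\max_BZ_{A_B}\le Ck^2. \tag{19}
$$

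**Step 6: the localized gap.** Hold the $\mu_i$ fixed. Draw $Y\sim R$, set $X=T_1Y$, and draw $Y'\sim\mathsf K(X,\cdot)$. Then $Y'\sim R+\sigma$, and $F'=F_0(Y',X)$ has mean $\mathsf e$. The functions $F_j(\cdot,X)$ are convex and nonnegative, and $F_1(Y,X)=0$. So (2) gives

$$
u(Y')-u(Y)\ge F(Y)-F',\qquad u(Y)-F'\le u\le u(Y')+F'\ \text{ on }[Y,Y'].
$$

Let $w_\pm$ be the positive and negative parts of $w$.

- If $w_+(Y)>F'$, the segment stays in one component of $\{u>k\}$, so $w_+(Y')-w_+(Y)\ge F(Y)-F'$. Otherwise this increment is at least $w_+(Y)-2F'$.
- If $w_-(Y')>F'$, the segment stays in one component of $\{u<-k\}$, so $w_-(Y)-w_-(Y')\ge F(Y)-F'$. Otherwise this difference is at least $w_-(Y)-F'$.

Adding, we get $w(Y')-w(Y)\ge\min\{F(Y),|w(Y)|\}-3F'$. Take expectations and use (18) and (19):

$$
\int\min\{F,|w|\}\,dR\le Ck^2. \tag{20}
$$

Now split $\mathcal Y$ into three sets.

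- On $W\cap\{|u|>2k\}$, (7) and $|\nabla u|\le2$ give $|\nabla u|\le2\min\{F,k\}/k+\omega_k^0$. By (20) and (5), this set contributes $O(k)$ to $\int|\nabla u|^2$.
- The set $\{|u|>2k\}\setminus W$ misses $E$. Averaging over $B(y,b)\cap\mathcal Y$ gives $|\nabla u(y)|\le\lambda^{-2}+Cb^{-2}\lambda\varepsilon\le2\lambda^{-2}$ there. Its contribution is at most $2\lambda^{-2}\|\nabla u\|_{L^1}=O(k)$.
- For $\{|u|\le2k\}$, let $\tilde u$ be $u$ truncated at $\pm2k$, and let $\chi\ge1_{\mathcal Y}$ be a fixed smooth cutoff. The measure $\Delta u$ has total variation at most $C$ on its support. Integration by parts gives $\int\chi\langle\nabla u,\nabla\tilde u\rangle\le Ck$.

These three bounds complete the proof. ∎

### 5.4. Finite-dimensional approximation

Write $X_i=\mathsf x(\xi_i)$, where the $\xi_i$ are i.i.d. uniform on $[0,1]$ and $\mathsf x$ is Borel. For $d=2$ we choose $\mathsf x$ as follows. Take a $1/2$-Hölder curve filling $\mathcal X$, lift $P$ to $[0,1]$ through the smallest preimage, and compose the curve with the quantile function of the lift. Monotonicity of the quantile function gives $\sum_D(\operatorname{diam}\mathsf x(D))^2\le C$ for every partition of $[0,1]$ into intervals $D$.

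Let $N_j=2^{2^j}$, and let $D_j(\xi)$ be the dyadic interval of length $1/N_j$ containing $\xi$. Call a deterministic probability vector $a$ *regular* if $\max a_i\le(\log n)/n$ and $\sum a_i^2\le3/n$. Define

$$
P_a=\sum a_i\delta_{X_i},\qquad P_a^j=\sum a_i\,\mathsf x\#\operatorname{Unif}(D_j(\xi_i)).
$$

**Proposition 3.** *Under Assumption 2, for $s>1$,*

$$
\lim_{j\to\infty}\ \limsup_{n\to\infty}\ \sup_{a\text{ regular}}\sqrt n\,\mathbb E\|T_{P_a}-T_{P_a^j}\|^s_{L^s(R)}=0.
$$

*If $d=2$ and $N_j\le\sqrt n$, the supremum is at most $CN_j^{-c}$, uniformly in $P$.*

*Proof under Assumption 2(a).* Let $N_j\le\sqrt n$. By Chernoff's bound, outside an event of probability $O(n^{-2})$, every interval $D$ of level $j$ satisfies

$$
\sum_{\xi_i\in D}a_i\ge\frac1{2N_j},\qquad\sum_{\xi_i\in D}a_i^2\le\frac4{nN_j}.
$$

Condition on labels $D_j(\xi_i)$ with this property.

If $N_{j+1}\le\sqrt n$, the measures $\mathsf x\#\operatorname{Unif}(D_{j+1}(\xi_i))$ form a scheme of type (A), with $e^\Lambda=N_j^2$, $Q_0=P_a^j$ and $Q_1=P_a^{j+1}$. Otherwise $N_j>n^{1/4}$, and the $\delta_{X_i}$ form a scheme of type (B), with $Q_0=P_a^j$ and $Q_1=P_a$. Both are localized, because $\sum a_i^2r_i^2\le C/(nN_j)$.

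By Proposition 2, this step has expected error at most $CN_j^{-c}n^{-1/2}$. Sum the $s$-th roots of these bounds over the levels. ∎

*Proof under Assumption 2(b).* Constants may now depend on $P$. For $k\ge1$, the approximation of $\phi$ with accuracy $2^{-k}$ partitions $\mathcal Y$ into $O(2^{k\beta})$ convex cells. Let $\Pi_k$ be the corresponding conditional expectation under $R$, and let $\Pi_0$ be the mean. For $Q\in\mathcal P$, put $h=\psi_Q-\psi_P$, $w=h\circ T$ and $I_Q=I(\psi_P,\psi_Q)$. We first show that

$$
\|w-\Pi_kw\|_{L^2(R)}^2\le C2^{-k}I_Q. \tag{21}
$$

For $\theta\in[0,1]$, let $\phi_\theta$ be the Legendre transform of $\psi_P+\theta h$ over all of $\mathbb R^d$. On $\mathcal Y$, put $b_\theta=\phi_\theta-\phi+\theta w$. Then $0\le b_\theta\le C\theta$, and $b_\theta=o(\theta)$ a.e.

The epigraph of $\phi_\theta$, cut at a fixed large height, is a Minkowski combination of two convex bodies. Hence $p(\theta)=\int_{\mathcal Y}b_\theta$ is a polynomial of degree at most $d+1$. It is convex, with $p(0)=p'(0)=0$ and $p(1)\le CI_Q$. Equivalence of norms on such polynomials gives $p(\theta)\le C\theta^2I_Q$.

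On a cell, $\phi$ is within $Ct$ of an affine function $l$, where $t=2^{-k}$. Let $\mu$ be the probability measure on the cell with density proportional to $e^{-(\phi-l)/t}$. Since $\phi_\theta(y)$ is jointly convex, Prékopa's theorem shows that

$$
\theta\mapsto\log\int\exp\Big(\frac{\theta(w-\int w\,d\mu)-b_\theta}t\Big)d\mu
$$

is concave. Its value and derivative vanish at zero, so it is nonpositive. Expansion gives $\operatorname{Var}_\mu w\le2t\liminf_{\theta\downarrow0}\theta^{-2}\int b_\theta\,d\mu$. The measure $\mu$ is comparable to normalized Lebesgue measure on the cell, so summing over cells proves (21).

Let $\mathsf K$ be the conditional law of $Y\sim R$ given $TY$. Let $\mathcal F_k$ be an orthonormal basis of the span of the cell indicators at levels $k$ and $k+1$. For a difference $\Sigma$ of any two of $P,P_a,P_a^j$, set

$$
\Xi(\Sigma)=\sum_{k\ge0}2^{-k/2}\Big(\sum_{f\in\mathcal F_k}\Big(\int\mathsf Kf\,d\Sigma\Big)^2\Big)^{1/2}.
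$$

The gradients of the approximants converge a.e. to $T$, so $\Pi_kT\to T$ in $L^1(R)$. Since $h$ is Lipschitz, $|h-\mathsf K\Pi_kw|$ is bounded, uniformly in $Q$, by a deterministic function tending to zero in $L^1(P)$. Also $\mathbb E|\Sigma|\le2P$. Telescoping and (21) therefore give, a.s. for all $Q$,

$$
\Big|\int(\psi_Q-\psi_P)\,d\Sigma\Big|\le CI_Q^{1/2}\,\Xi(\Sigma).
$$

By (3), $I_Q^{1/2}\le C\,\Xi(Q-P)$ for $Q=P_a$ and $Q=P_a^j$. Using (3) again,

$$
I(\psi_{P_a},\psi_{P_a^j})\le C\big(\Xi(P_a-P)+\Xi(P_a^j-P)\big)\,\Xi(P_a-P_a^j).
$$

Each $\int\mathsf Kf\,d\Sigma$ has second moment at most $3/n$. For $\Sigma=P_a-P_a^j$, martingale convergence on $[0,1]$ improves this by a factor that is independent of $n,a$ and tends to zero as $j\to\infty$. Since $\sum_k2^{-k(1-\beta)/2}<\infty$, dominated convergence gives $\sup_{n,a}n\,\mathbb EI(\psi_{P_a},\psi_{P_a^j})\to0$. Lemma 1(a) completes the proof. ∎

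### 5.5. Proofs of Theorems 2 and 3 and the corollaries

*Proof of Theorem 2.* Let $(e_k)_{k\ge1}$ be the nonconstant Haar functions, and put $g_k(x)=\mathbb E[e_k(\xi_1)\mid X_1=x]$. These functions are bounded, and $\sum_k\langle g,g_k\rangle^2_{L^2(P)}=\|g\|_{L^2(P)}^2$ for $g\in L^2_0(P)$. Moreover,

$$
P_a^j=\Big(1+n^{-1/2}\sum_{k<N_j}\zeta_{n,k}^ag_k\Big)P,\qquad\zeta_{n,k}^a=\sqrt n\sum_ia_ie_k(\xi_i).
$$

Take $a_i=1/n$. For fixed $j$, the coefficients converge to independent standard normals. Theorem 1 applies along every convergent sequence of coefficient vectors, so its convergence is uniform on compact sets of coefficients. Consequently,

$$
\sqrt n\|T_{P_a^j}-T\|^s_{L^s(R)}\xrightarrow{d}\|\mathbb G_j\|_{\mathbb B_s},\qquad\mathbb G_j=\sum_{k<N_j}\zeta_k[Gg_k].
$$

By Lemma 1, the left side is at most $C$ times the Euclidean norm of the coefficient vector. So the means converge too.

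In the same way, $\sqrt n\|T_{P_a^j}-T_{P_a^{j'}}\|_{L^s(R)}^s$ converges in law to $\|\mathbb G_j-\mathbb G_{j'}\|_{\mathbb B_s}$. Fatou's lemma and Proposition 3 show that $(\mathbb G_j)$ is Cauchy in mean. Its limit is centered Gaussian with covariance $\mathcal J\mathcal J^*$, where $\mathcal Jg=[Gg]$. By the Itô–Nisio theorem, $\sum_k\zeta_k[Gf_k]$ converges a.s. and in mean to a vector with the same law.

Proposition 3 and the triangle inequality, applied to $s$-th roots, now let us send $j\to\infty$ in both the laws and the means. The uniform bound in Proposition 3 with $j=0$ gives (4). ∎

*Proof of Theorem 3.* The bootstrap measure is $P_{a^B}$, where $na^B$ is multinomial and independent of the data. The vector $a^B$ is regular with probability tending to one. By Proposition 3, we may replace both maps with their level-$j$ versions. The resulting error vanishes in probability, and hence conditionally in probability, as $n\to\infty$ and then $j\to\infty$.

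For fixed $j$ and $a_i=1/n$, Theorem 1(ii) gives

$$
\sqrt n\|T_{P^j_{a^B}}-T_{P^j_a}\|_{L^s(R)}^s=\Big\|\sum_{k<N_j}(\zeta_{n,k}^{a^B}-\zeta_{n,k}^a)[Gg_k]\Big\|_{\mathbb B_s}+o_{\mathbb P}(1).
$$

By the finite-dimensional bootstrap CLT [24, Theorem 23.4], the conditional law of this expression converges to that of $\|\mathbb G_j\|_{\mathbb B_s}$. Let $j\to\infty$. ∎

*Proof of the corollaries.* The norm of a nonzero centered Gaussian vector in a separable Banach space has a continuous distribution function [11, Theorem 11.1]. Corollary 1 thus follows from Proposition 1, Theorems 2 and 3, and the bootstrap quantile argument of [24, Lemma 23.3].

For Corollary 2, compute the expected norms of the partial sums of $\mathbb G$ and use monotone convergence. The minimax upper bound is (4). For the lower bound, as in [22], apply Le Cam's two-point method to two targets on the same two atoms, with weights near $1/2$ that differ by $cn^{-1/2}$. Their maps differ on a set of $R$-mass at least $cn^{-1/2}$. The last assertion follows from Proposition 1. ∎

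## 6. Concluding remarks

In the plane, the root-$n$ error law of the empirical OT map and the validity of its bootstrap require no assumption on the target beyond compact support. The limit is carried by the jumps of the map, of which Laguerre facets are one example.

Three questions are not settled here. The first is whether (1) holds for general targets in $\mathbb R^3$ when $s=2$. Theorem 1 applies there, but Proposition 2 uses the dimension in an essential way. The second is the extension to unbounded or non-log-concave references, including the spherical uniform law. The third is the correct normalization for irregular maps without jumps, where (1) shows only that the error is $o_{\mathbb P}(n^{-1/2})$.

## References

1. Alberti, G., Ambrosio, L. and Cannarsa, P. (1992). On the singularities of convex functions. *Manuscripta Math.* 76.
2. Ambrosio, L., Fusco, N. and Pallara, D. (2000). *Functions of Bounded Variation and Free Discontinuity Problems.* Oxford Univ. Press.
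3. Ambrosio, L., Stra, F. and Trevisan, D. (2019). A PDE approach to a 2-dimensional matching problem. *Probab. Theory Related Fields* 173.
4. Balakrishnan, S., Manole, T. and Wasserman, L. (2025). Statistical inference for optimal transport maps: recent advances and perspectives. arXiv:2506.19025.
5. Bobkov, S. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* 10.
6. Caja-Lopez, F.-U., Delgadino, M. and Kitagawa, J. (2026). Stability of optimal transport maps and second variation of the 2-Monge–Kantorovich distance. arXiv:2605.24232.
7. Caracciolo, S., Lucibello, C., Parisi, G. and Sicuro, G. (2014). Scaling hypothesis for the Euclidean bipartite matching problem. *Phys. Rev. E* 90.
8. Carlier, G., Delalande, A. and Mérigot, Q. (2025). Quantitative stability of the pushforward operation by an optimal transport map. *Found. Comput. Math.* 25.
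9. Cazelles, E., Pauwels, E. and Portales, L. (2026). Statistical estimation of Monge transport maps via Brenier potentials. arXiv:2604.22366.
10. Chen, S. and Liu, J. (2022). Regularity of singular set in optimal transportation. arXiv:2210.13841.
11. Davydov, Yu., Lifshits, M. and Smorodina, N. (1998). *Local Properties of Distributions of Stochastic Functionals.* Amer. Math. Soc.
12. del Barrio, E., González-Sanz, A. and Loubes, J.-M. (2024). Central limit theorems for semi-discrete Wasserstein distances. *Bernoulli* 30.
13. Delalande, A. and Mérigot, Q. (2023). Quantitative stability of optimal transport maps under variations of the target measure. *Duke Math. J.* 172.
14. González-Sanz, A., Mordant, G. and Sheng, S. (2026). Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649.
15. Kitagawa, J. and McCann, R. (2017). Free discontinuities in optimal transport. arXiv:1708.04152.
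16. Kołodziej, S. (2003). The Monge–Ampère equation on compact Kähler manifolds. *Indiana Univ. Math. J.* 52.
17. Kono, H. (2026). Central limit theorems for optimal transport functionals. arXiv:2610.27857.
18. Letrouit, C. and Manole, T. (2026). Sharp stability of Brenier potentials and its link to Poincaré inequalities. arXiv:2610.37659.
19. Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2023). Central limit theorems for smooth optimal transport maps. arXiv:2312.12407.
20. Mérigot, Q. (2026). Preprint on the sharp stability of Brenier maps, discussed in [9].
21. OpenAI (2026). Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math.
22. Pooladian, A.-A., Divol, V. and Niles-Weed, J. (2023). Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. arXiv:2301.11302.
23. Sadhu, R., Goldfeld, Z. and Kato, K. (2023). Stability and statistical inference for semidiscrete optimal transport maps. arXiv:2303.10155.
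24. van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.
25. Zhang, G. (1999). The affine Sobolev inequality. *J. Differential Geom.* 53.
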